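\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Simulating arbitrary measurements on GHZ states with bounded communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-locality of a quantum state can be measured by the number of classical bits needed to reproduce the outcomes of local measurements on it. For the $n$-partite GHZ state, known exact protocols have finite expected cost but are unbounded in the worst case, except for equatorial measurements with $n\le3$. We give bounded protocols for every $n$. Equatorial measurements are simulated with $n\log_2 n+O(n)$ bits in the worst case, which is optimal up to the $O(n)$ term. Arbitrary measurements, including POVMs, are simulated with $O(n\log n)$ bits in the worst case, which is optimal up to a constant factor. The best previous bound for arbitrary measurements was $O(n^2)$ bits on average.
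\end{abstract}

\section{Introduction}

Einstein, Podolsky and Rosen asked whether the predictions of quantum theory could come from a more complete local description of nature~\cite{EPR35}. Bell showed that they cannot~\cite{bell64}. Players who share only classical randomness must therefore communicate if they are to behave as though they shared entanglement, and the number of bits they need measures how non-local the state is~\cite{maudlin92,bct99,steiner00}.

For two players, it is now known when a bounded number of bits is enough. One bit simulates von Neumann measurements on a Bell state~\cite{tb03}, and two bits simulate any measurements on two qubits~\cite{rtq23}. Recently, de Gois, Santos and Vieira proved that a bounded simulation also exists for two qutrits, but not for maximally entangled states in dimension four or more~\cite{gsv26}. Finite dimension alone is thus no guarantee of a bounded simulation.

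Our subject is the simplest multipartite case, the GHZ state on $n$ qubits~\cite{GHZ89}. Most work on it concerns \emph{equatorial} measurements. Bancal, Branciard and Gisin simulated them with finite expected communication for $n=3$ and $n=4$~\cite{BBG10}. Branciard and Gisin found a protocol for $n=3$ with three bits in the worst case, and left its extension to more players open~\cite{BG11}. Brassard and Kaplan treated every $n$ with $O(n^2)$ expected bits, and asked whether the cost can be bounded in the worst case~\cite{BK11}. Brassard, Devroye and Gravel lowered the expected cost to $O(n\log n)$. They also simulated arbitrary von Neumann measurements~\cite{BDG16}, and later POVMs with a bounded number of outcomes~\cite{BDG19}, with $O(n^2)$ expected bits. In the other direction, Broadbent, Chouha and Tapp proved a worst-case lower bound of $n\log_2n-2n$ bits~\cite{BCT09}, building on~\cite{BDHT99} and improving on~\cite{BHMR03}. They asked whether any bounded simulation exists. To our knowledge, none was known for equatorial measurements with $n\ge4$, nor for arbitrary von Neumann measurements with $n\geq3$.

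In this paper, we answer these questions. We simulate equatorial measurements with $(n-1)\lceil\log_2(48n)\rceil$ bits in the worst case, and show that $(n-1)\log_2(n/2)$ bits are necessary even on average. For odd $n$, another $n-1$ bits are enough to handle all von Neumann measurements. For every $n$, we simulate all POVMs with $O(n\log n)$ bits in the worst case. All our simulations are exact. Unlike those of~\cite{BDG16,BDG19}, they use unlimited shared randomness, which bounded protocols cannot do without~\cite{MBCC01}.

The paper has three parts. Section~\ref{sec:eq} introduces a task that we call Cosine Sampling and applies it to equatorial measurements. Section~\ref{sec:all} reduces arbitrary measurements to the same task. The protocol for Cosine Sampling is given in Section~\ref{sec:cs}.

That protocol follows a plan of Branciard and Gisin~\cite{BG11}, who drew on Regev and Toner~\cite{rt09}. The players multiply their angles by a shared random odd integer and announce them up to a randomly shifted sector of the circle. Branciard and Gisin gave a sign condition on the Fourier coefficients of a correlation under which such a mixture of harmonics yields the cosine, but did not find a protocol meeting it for more than three players. We construct a response function that meets it for every $n$, after a preliminary mixture over the powers of~$3$. Two further ideas handle general measurements. A random linear combination of phases and logarithms of amplitudes turns the interference between the two branches of the state into a cosine. Then a correction on the likely outcomes replaces the unbounded loop of rejection sampling used in~\cite{BDG16}.

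\section{Simulating equatorial measurements}
\label{sec:eq}

There are $n\ge2$ players $P_1,\dots,P_n$, and we call $P_n$ the leader. Each is given the description of a measurement on one qubit of $\ket{\Psi_n}=(\ket{0^n}+\ket{1^n})/\sqrt2$. Using shared randomness and communication, they must produce outputs $o_1,\dots,o_n$ with the joint distribution predicted by quantum theory. The worst-case cost of a protocol is the largest total number of bits sent, over all inputs and all random choices. As in earlier work, local computation on real numbers is free.

An equatorial measurement is described by an angle $\alpha_i$ and has outcome $o_i\in\{-1,+1\}$. The resulting distribution is well known (see~\cite{BBG10}).

\begin{proposition}\label{prop:eq}
The outcomes of equatorial measurements on $\ket{\Psi_n}$ have the unique distribution for which $\EE\prod_{i=1}^no_i=\cos\sum_{i=1}^n\alpha_i$ and $\EE\prod_{i\in S}o_i=0$ for every nonempty proper subset $S$ of the players.
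\end{proposition}

All our simulations rest on the following task, \emph{Cosine Sampling}, denoted $\CS(n)$. Player $P_i$ holds a real number $\alpha_i$. Each of the first $n-1$ players sends one message to the leader, who must produce a sign $\sigma\in\{-1,+1\}$ with $\EE\sigma=\cos\sum_{i=1}^n\alpha_i$. A special case of $\CS(4)$ was proposed in~\cite{BCT09} as a candidate for a task that no bounded protocol can solve.

\begin{theorem}\label{thm:cs}
For every $n\ge2$, there is a protocol for $\CS(n)$ whose messages have $\lceil\log_2(48n)\rceil$ bits each. Its shared randomness includes an odd positive integer $K$ with the following properties.
\begin{itemize}
\item[(a)] $\Pr[K\ge R]\le14/R^2$ for all $R>0$.
\item[(b)] If $K\sum_i\alpha_i$ is within $\pi/48$ of an odd multiple of $\pi$, then $\sigma=-1$.
\end{itemize}
\end{theorem}

We prove this in Section~\ref{sec:cs}. Properties (a) and (b) are needed only for general measurements.

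\begin{theorem}\label{thm:eq}
Equatorial measurements on $\ket{\Psi_n}$ can be simulated with $(n-1)\lceil\log_2(48n)\rceil$ bits in the worst case, in a single round of messages to the leader.
\end{theorem}

\begin{proof}
We make the marginals uniform in the usual way, as in~\cite{BK11}. The players share independent uniform signs $\chi_1,\dots,\chi_{n-1}$.
\begin{enumerate}
\item They run $\CS(n)$ on their angles, and the leader obtains $\sigma$.
\item For $i<n$, player $P_i$ outputs $\chi_i$. The leader outputs $\sigma\prod_{i<n}\chi_i$.
\end{enumerate}
The product of all outputs is $\sigma$. The product over a nonempty proper subset contains some $\chi_i$ exactly once, so it has mean zero. Proposition~\ref{prop:eq} concludes the proof.
\end{proof}

This cost is optimal up to $O(n)$ bits, even among protocols that are only charged their expected cost. To see this, we combine the argument of Buhrman, van Dam, H{\o}yer and Tapp~\cite{BDHT99} with the standard entropy bound on transcripts. We allow every bit to be broadcast. The shared randomness and the bits already sent determine who speaks next and when the protocol stops.

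\begin{proposition}\label{prop:lb}
For any exact simulation of equatorial measurements on $\ket{\Psi_n}$, the supremum over inputs of the expected cost is at least $(n-1)\log_2(n/2)$.
\end{proposition}

\begin{proof}
Let $m$ be a power of $2$ and take $\alpha_i=\pi x_i/m$ with $x_i\in\{0,\dots,m-1\}$. Let $\Omega$ be the set of the $m^{n-1}$ inputs for which $m$ divides $\sum x_i$. Almost surely, the random choices are such that $\prod o_i=(-1)^{\sum x_i/m}$ on all of $\Omega$. Fix such choices.

Consider a transcript produced by some input in $\Omega$. The inputs that produce it form a product $X_1\times\dots\times X_n$, on which $o_i$ is a function of $x_i$. Define
\[
Y_i=\{x+m(1-o_i(x))/2 : x\in X_i\}\subseteq\Z/2m\Z,
\]
so that $|Y_i|=|X_i|$. By correctness, the sumset $Y=Y_1+\dots+Y_n$ contains $0$ but not $m$. Every nontrivial subgroup of $\Z/2m\Z$ contains $m$, so no nonzero translation preserves $Y$. For such a sumset, Kneser's theorem~\cite{kneser53} gives $|Y|\ge\sum|Y_i|-(n-1)$. Hence $\sum|X_i|\le2m+n$.

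An element of $\Omega$ is determined by any $n-1$ of its coordinates. Omitting the largest $X_i$ and using the inequality of arithmetic and geometric means, we see that at most $(2m/n+1)^{n-1}$ elements of $\Omega$ produce the transcript. For a uniform input in $\Omega$, the transcript therefore has entropy at least $-(n-1)\log_2(2/n+1/m)$. Transcripts form a prefix-free code, so their expected length is at least as large. Average over the random choices and let $m\to\infty$.
\end{proof}

\section{Simulating arbitrary measurements}
\label{sec:all}

We now consider any state $\omega_0\ket{0^n}+\omega_1\ket{1^n}$ with $|\omega_0|^2+|\omega_1|^2=1$, and any POVMs with finitely many outcomes.

We may assume that each POVM has four elements of rank at most one. Indeed, a player can first split her elements into rank-one pieces $\lambda_j\Pi_j$, where the $\Pi_j$ are projectors. The nonnegative weights satisfying $\sum_j\lambda_j\Pi_j=I$ form a polytope defined by four real equations, whose vertices have at most four nonzero coordinates. She privately draws a vertex with the right mean, simulates the corresponding POVM, and relabels the outcome.

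Write the elements of $P_i$ as $|v_i(j)\rangle\langle v_i(j)|$, and set $a_i(j)=\langle v_i(j)|0\rangle$ and $b_i(j)=\langle v_i(j)|1\rangle$. Then $a_i$ and $b_i$ are orthonormal vectors in $\mathbb C^4$. The outcome $o=(o_1,\dots,o_n)$ has probability $p(o)=|z(o)|^2$, where
\[
z(o)=A(o)+B(o),\qquad A(o)=\omega_0\prod_{i=1}^na_i(o_i),\qquad B(o)=\omega_1\prod_{i=1}^nb_i(o_i).
\]

\subsection*{Sampling the interference term}

The next lemma is applied with $o$ fixed and with $\omega_0,\omega_1$ absorbed into the leader's numbers.

\begin{lemma}\label{lm:coin}
Suppose that $P_i$ holds complex numbers $a_i$ and $b_i$, and that $A=\prod a_i$ and $B=\prod b_i$ are not both zero. Let
\[
u=\frac{|A+B|^2}{2(|A|^2+|B|^2)}.
\]
\begin{itemize}
\item[(i)] With one run of $\CS(n)$, the leader can obtain a bit of mean $u$.
\item[(ii)] For every $\lambda\in(0,1)$, there are a number $\kappa\in(0,1)$, independent of $n$, and a protocol of the same cost that gives the leader a bit of mean $u/\lambda$ whenever $|A+B|\le\kappa(|A|+|B|)$.
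\end{itemize}
\end{lemma}

\begin{proof}
(i) Assume first that $AB\ne0$. Write $a_i/b_i=e^{s_i+\ii\theta_i}$, and let $s=\sum s_i$ and $\theta=\sum\theta_i$. Then
\[
u=\frac12\left(1+\frac{\cos\theta}{\cosh s}\right).
\]
The players share a real random variable $\xi$ with density $1/(2\cosh(\pi\xi/2))$. This is the hyperbolic secant law, whose characteristic function is $\EE e^{\ii\xi s}=1/\cosh s$~\cite[Ch.~XV]{feller}. They run $\CS(n)$ on $\alpha_i=\theta_i+\xi s_i$. We get
\[
\EE\sigma=\EE\cos(\theta+\xi s)=\frac{\cos\theta}{\cosh s},
\]
so the bit $(1+\sigma)/2$ has mean $u$. A player with $a_ib_i=0$ uses a private uniform angle instead. In that case $\EE\sigma=0$ and $u=1/2$, as required.

(ii) By Theorem~\ref{thm:cs}(a), there is an $R\geq1$, depending only on $\lambda$, such that the event $\mathcal E=\{K>R\text{ or }|\xi|>R\}$ has probability $\eta\le\lambda$. Note that $\eta>0$. The hypothesis on $A$ and $B$ implies $AB\neq0$, and it can be written as
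\[
\tanh^2(s/2)+\frac{\cos^2(\theta/2)}{\cosh^2(s/2)}\le\kappa^2.
\]
Let $\theta'$ be the distance from $\theta$ to the nearest odd multiple of $\pi$. Both $s$ and $\theta'$ tend to $0$ with $\kappa$, so we can choose $\kappa$, depending only on $R$, to ensure that $R\theta'+R^2|s|\le\pi/48$. Outside $\mathcal E$, the angle $K(\theta+\xi s)$ is then within $\pi/48$ of an odd multiple of $\pi$, because $K$ is odd. By Theorem~\ref{thm:cs}(b), the bit of part (i) is $0$ outside $\mathcal E$.

The players run the protocol of part (i) with their shared randomness conditioned on $\mathcal E$, an event that does not depend on the inputs. The bit now has mean $u/\eta$. The leader multiplies it by a private bit of mean $\eta/\lambda$.
\end{proof}

Part (i) already settles one case with the optimal leading term.

\begin{theorem}\label{thm:odd}
For odd $n$, arbitrary von Neumann measurements on $\ket{\Psi_n}$ can be simulated with $(n-1)(\lceil\log_2(48n)\rceil+1)$ bits in the worst case.
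\end{theorem}

\begin{proof}
Label the two outcomes of each player by $\pm1$, and let $q(o)=|A(o)|^2+|B(o)|^2$. This is the proposal distribution of~\cite{BDG16}. It is an even mixture of two product distributions, so the players can sample it with one shared bit. Since $a_i$ and $b_i$ are now orthonormal in $\mathbb C^2$, we have
\[
|a_i(-j)|=|b_i(j)|\quad\text{and}\quad a_i(-j)\overline{b_i(-j)}=-a_i(j)\overline{b_i(j)}.
\]
It follows that $q(-o)=q(o)$ and, as $n$ is odd, that $p(o)+p(-o)=2q(o)$.

The players sample $o$ from $q$. By Lemma~\ref{lm:coin}(i), the leader obtains a bit of mean $p(o)/(2q(o))$, which she sends to the others. They output $o$ if it is $1$, and $-o$ otherwise. The probability of the output $o$ is $p(o)/2+q(-o)-p(-o)/2=p(o)$.
\end{proof}

\subsection*{The general case}

In general, there is no such symmetry to tell the players what to output after a rejection. Instead, the leader will build a random vector $\hat p$ that is always a probability distribution and satisfies $\EE\hat p=p$. A sample from $\hat p$ is then an exact sample from $p$. This principle is familiar from work on Bernoulli factories~\cite{LKPR11}. The difficulty is to keep $\hat p(o)$ nonnegative when $p(o)$ is zero or nearly so.

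\begin{theorem}\label{thm:all}
Arbitrary POVMs on $\omega_0\ket{0^n}+\omega_1\ket{1^n}$ can be simulated in four rounds with $17n\log_2n+O(n)$ bits in the worst case. The implied constant is absolute.
\end{theorem}

\begin{proof}
Take $\lambda=1/32$ and let $\kappa$ be given by Lemma~\ref{lm:coin}(ii). Set
\[
\Lambda=2+\frac{11}\kappa,\qquad\delta=\frac1{8\Lambda},\qquad\eps=\frac{\delta}{8n}.
\]
Then $\delta<1/100$ and $(1+4\eps)^n\le1+\delta$.

\medskip\noindent\emph{Rounding.}
Player $P_i$ rounds the real and imaginary parts of the entries of $a_i$ and $b_i$ down to multiples of $\eps/2$, obtaining $\tilde a_i$ and $\tilde b_i$. She also rounds each part up or down at random, without bias, obtaining $a_i'$ and $b_i'$. She does so again, independently, to obtain $a_i''$ and $b_i''$. The entries of $a_i,a_i',a_i''$ are within $\eps$ of those of $\tilde a_i$, and likewise for $b_i$. Define $\tilde A,\tilde B,\tilde z,z'$ and $z''$ by using the rounded vectors in the formulas for $A$, $B$ and $z$. Let
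\[
A^+(o)=|\omega_0|\prod_i(|\tilde a_i(o_i)|+\eps),\qquad B^+(o)=|\omega_1|\prod_i(|\tilde b_i(o_i)|+\eps),
\]
and define three more functions of $o$ by
\[
r=A^++B^+,\qquad e=r-|\tilde A|-|\tilde B|,\qquad Q=(A^+)^2+(B^+)^2.
\]
Expanding the products shows that, for every $o$,
\begin{equation}\label{eq:err}
|A-\tilde A|+|B-\tilde B|\le e,\qquad|z'-\tilde z|\le e,\qquad|z''-\tilde z|\le e.
\end{equation}
In Euclidean norm, $\|\tilde a_i\|\le1+2\eps$, and the vector $(\eps,\eps,\eps,\eps)$ has norm $2\eps$. Viewing $A^+$ as a tensor product and expanding it, we get $\|A^+\|\le|\omega_0|(1+\delta)$ and
\[
\big\|A^+-|\tilde A|\big\|\le|\omega_0|\big((1+4\eps)^n-(1+2\eps)^n\big)\le|\omega_0|\delta.
\]
The same bounds hold for $B^+$ with $\omega_1$. Therefore
\begin{equation}\label{eq:norms}
\|e\|\le2\delta\qquad\text{and}\qquad\sum_oQ(o)\le2.
\end{equation}

\medskip\noindent\emph{Three kinds of outcomes.}
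We call an outcome $o$
\begin{itemize}
\item \emph{safe} if $|\tilde z(o)|>10e(o)$,
\item \emph{light} if it is not safe and $r(o)\le\Lambda e(o)$,
\item \emph{cancelling} otherwise.
\end{itemize}
This classification depends only on the vectors $\tilde a_i$ and $\tilde b_i$. For a cancelling outcome, \eqref{eq:err} gives $|z|\le11e$ and $|A|+|B|\ge r-2e>(\Lambda-2)e$. Hence $|A+B|\le\kappa(|A|+|B|)$, and Lemma~\ref{lm:coin}(ii) applies.

Give a light outcome the weight $W(o)=2Q(o)$ and a cancelling outcome the weight $W(o)=2\lambda Q(o)$. Let $W$ be the total weight. Since $Q\le r^2$, \eqref{eq:norms} gives
\begin{equation}\label{eq:W}
W\le2\Lambda^2\|e\|^2+4\lambda\le\frac18+\frac18=\frac14.
\end{equation}
Let $T$ be the sum of $|\tilde z(o)|^2$ over the safe outcomes. We have $\|z\|=1$ and $\|z-\tilde z\|\le2\delta$, and the unsafe outcomes contribute at most $100\|e\|^2\le400\delta^2$ to $\|\tilde z\|^2$. Thus
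\begin{equation}\label{eq:T}
0.9<T<1.05.
\end{equation}

\medskip\noindent\emph{The protocol.}
Steps 2 and 3 are skipped if every outcome is safe.
\begin{enumerate}
\item Each player sends her six rounded vectors to the leader.
\item The leader draws an unsafe outcome $o^*$ with probability $W(o^*)/W$. She sends $o_i^*$ to $P_i$, and says whether $o^*$ is light or cancelling.
\item Player $P_i$ sends two fresh random bits, with means
\[
\frac{|a_i(o_i^*)|^2}{(|\tilde a_i(o_i^*)|+\eps)^2}\qquad\text{and}\qquad\frac{|b_i(o_i^*)|^2}{(|\tilde b_i(o_i^*)|+\eps)^2}.
\]
The leader draws her own two bits in the same way. With probability $A^+(o^*)^2/Q(o^*)$, she lets $X$ be the product of the $n$ first bits. Otherwise, $X$ is the product of the $n$ second bits. In the same round, and independently, the players apply Lemma~\ref{lm:coin} to $A(o^*)$ and $B(o^*)$, using part (i) if $o^*$ is light and part (ii) if it is cancelling. This gives the leader a bit $Y$.
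\item The leader sets
\[
w(o)=\begin{cases}\operatorname{Re}\big(z'(o)\overline{z''(o)}\big)&\text{if $o$ is safe,}\\ WXY&\text{if $o=o^*$,}\\0&\text{otherwise,}\end{cases}
\]
and $\Delta=1-\sum_ow(o)$. She lets $\hat p(o)=w(o)+\Delta|\tilde z(o)|^2/T$ for safe $o$, and $\hat p(o)=w(o)$ for the others. She samples $o$ from $\hat p$ and sends $o_i$ to $P_i$. These are the outputs.
\end{enumerate}

\noindent\emph{The vector $\hat p$ is always a distribution.}
Its entries sum to $1$, and they are nonnegative on unsafe outcomes. For a safe outcome, \eqref{eq:err} gives
\[
0.79\,|\tilde z(o)|^2\le w(o)\le1.21\,|\tilde z(o)|^2.
\]
By \eqref{eq:W}, $\Delta\ge0.75-1.21\,T$. By \eqref{eq:T}, it follows that $\Delta/T>-0.5$. Hence $\hat p(o)\ge0.29\,|\tilde z(o)|^2\geq 0$.

\medskip\noindent\emph{Its mean is $p$.}
The random roundings are unbiased and independent, so $z'(o)$ and $z''(o)$ are independent with mean $z(o)$. Thus $\EE w(o)=p(o)$ for safe $o$.

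Given $o^*=o$, the bit $X$ has mean $(|A(o)|^2+|B(o)|^2)/Q(o)$. Lemma~\ref{lm:coin} then shows that $XY$ has mean $p(o)/W(o)$, whether $o$ is light or cancelling. This also holds if $A(o)=B(o)=0$, since then $X=0$. Thus, for unsafe $o$,
\[
\EE w(o)=\frac{W(o)}W\cdot W\cdot\frac{p(o)}{W(o)}=p(o).
\]
It follows that $\EE\Delta=0$. As $\tilde z$ and $T$ are not random, $\EE\hat p=p$.

\medskip\noindent\emph{Cost.}
In step 1, each player sends $16$ numbers from a set of size $O(n)$, and $32$ bits for the random roundings. In step 3, she sends $\lceil\log_2(48n)\rceil+2$ bits. In steps 2 and 4, she receives five bits in total.
\end{proof}

The same proof applies to any $n$-qubit state that is a sum of two product vectors, orthogonal or not. The vectors $a_i$ and $b_i$ are still unit vectors, but now $|\omega_0|^2+|\omega_1|^2\le C^2$ for some $C\ge1$ depending on the state. Taking $\lambda=1/(32C^2)$ and $\eps=\delta/(8Cn)$ preserves \eqref{eq:W} and \eqref{eq:T}. Almost every pure state of three qubits has this form~\cite{DVC00}, and so has a bounded simulation.

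\section{Cosine Sampling}
\label{sec:cs}

It remains to prove Theorem~\ref{thm:cs}. Throughout this section, $\theta=\sum_i\alpha_i$, $M=48n$, and sums over $k$ range over odd positive integers.

\subsection*{The protocol}

The protocol uses a function $g$ with values in $[-1,1]$ and a random odd integer $K$, both constructed below. The players share $K$ and independent uniform angles $u_1,\dots,u_{n-1}\in[0,2\pi)$.
\begin{enumerate}
\item For $i<n$, player $P_i$ finds the multiple $2\pi t_i/M$ of $2\pi/M$ nearest to $K\alpha_i+u_i$, and sends $t_i\bmod M$.
\item If $n$ is even, the leader draws $N_n$ uniformly in $[-\pi/M,\pi/M]$. Otherwise, she sets $N_n=0$. She computes, modulo $2\pi$,
\[
y=K\alpha_n+N_n+\sum_{i<n}\left(\frac{2\pi t_i}M-u_i\right).
\]
\item She outputs a sign $\sigma$ with mean $g(y)$.
\end{enumerate}
Whatever $K$ and the inputs are, the rounding errors $N_i=2\pi t_i/M-K\alpha_i-u_i$ are independent and uniform in $[-\pi/M,\pi/M]$. Hence
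\[
y\equiv K\theta+N\pmod{2\pi},
\]
where $N=\sum_{i\le n}N_i$ is independent of $K$ and is the sum of an \emph{even} number $\nu\le n$ of such uniform variables. In particular, $|N|\le\pi/48$. We must arrange that $\EE g(K\theta+N)=\cos\theta$.

We need two facts about the numbers
\[
\mu_k=\EE\cos(kN)=\left(\frac{\sin(k\pi/M)}{k\pi/M}\right)^{\nu}.
\]
First, since $\nu$ is even and $|\sin3x|\le3|\sin x|$,
\begin{equation}\label{eq:mu1}
0\le\mu_{3k}\le\mu_k\qquad\text{for all }k.
\end{equation}
Second, the bound on $|N|$ gives $\sin N\sin2N\le\sin3N\sin6N$, that is, $\cos N-\cos3N\le\cos3N-\cos9N$. Therefore
\begin{equation}\label{eq:mu2}
\mu_1-\mu_3\le\mu_3-\mu_9.
\end{equation}

\subsection*{The response function}

The output must be $+1$ with certainty when $\theta=0$, so $g$ has to be constant near $0$. We also want control over the signs of Fourier coefficients. We get both from a function $F$ that is exactly cubic near $0$, by cancelling the cubic term as in Richardson extrapolation.

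\begin{lemma}\label{lm:g}
There is an absolutely convergent series $F(x)=\sum_kf_k\cos kx$ such that
\begin{itemize}
\item $f_k<0$ for $k\ge3$, and $0<f_1\le27|f_3|$;
\item the function $g(x)=\big(27F(x)-F(3x)\big)/26$ takes values in $[-1,1]$, and equals $1$ for $|x|\le\pi/24$.
\end{itemize}
\end{lemma}

\begin{proof}
Define a continuous function $\phi$ on $[0,\pi/2]$ by $\phi(0)=0$ and
\[
\phi'(x)=\begin{cases}1&\text{if }0\le x\le\pi/8,\\2-8x/\pi&\text{if }\pi/8\le x\le3\pi/8,\\-1&\text{if }3\pi/8\le x\le\pi/2.\end{cases}
\]
It is concave and nonnegative there, and $\phi(\pi/2)=0$. Extend it to a continuous even function with $\phi(x+\pi)=-\phi(x)$. Only odd frequencies occur in its cosine series. Integrating by parts twice, we find the coefficients
\[
\phi_k=\frac4\pi\int_0^{\pi/2}\phi(x)\cos kx\,dx=\frac{4(c_k-1)}{\pi k^2},
\]
where
\[
c_k=\frac8\pi\int_{\pi/8}^{3\pi/8}\cos kx\,dx=\frac{16}{\pi k}\cos\frac{k\pi}4\,\sin\frac{k\pi}8.
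\]
The function $G(x)=\sum_k\phi_kk^{-2}\cos kx$ satisfies $G''=-\phi$, $G'(0)=0$ and $G(\pi/2)=0$. It decreases on $[0,\pi/2]$, so $G(0)>0$. Let $F=G/G(0)$. Then $f_k=\gamma(c_k-1)/k^4$ for a constant $\gamma>0$.

We have $1<c_1<3/2$ and $c_3<-1$, the values being $1.378\ldots$ and $-1.109\ldots$. For $k\ge5$, we have $|c_k|\le8\sqrt2/(\pi k)<1$. This gives the signs of the $f_k$. It also gives $f_1<\gamma/2<2\gamma/3<27|f_3|$.

For $|x|\le\pi/8$, we have $\phi(x)=|x|$ and hence $F(x)=1-|x|^3/(6G(0))$. Thus $g(x)=1$ for $|x|\le\pi/24$.

Finally, $\phi(3x)\le3\phi(x)$ on $[0,\pi/2]$. For $x\le\pi/6$ this follows from concavity, and for $x\geq\pi/6$ the left side is not positive. Consequently,
\[
g''(x)=-\frac{9\,\big(3\phi(x)-\phi(3x)\big)}{26\,G(0)}\le0\qquad\text{on }[0,\pi/2].
\]
As $g(0)=1$, $g'(0)=0$ and $g(\pi/2)=0$, we get $0\le g\le1$ on this interval. Since $g$ is even and $g(x+\pi)=-g(x)$, we have $|g|\le1$ everywhere.
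\end{proof}

\subsection*{The random multiplier}

\begin{lemma}\label{lm:K}
There is a random odd positive integer $K$, independent of $N$, such that $\EE g(Kx+N)=\cos x$ for all real $x$.
\end{lemma}

\begin{proof}
Let $J\ge0$ be a random integer with $\Pr[J=j]=\frac{26}{27}\,27^{-j}$, independent of $N$, and let $\Phi(x)=\EE g(3^Jx+N)$. Since $N$ is symmetric,
\[
\frac{26}{27}\,\EE g(x+N)=\sum_kf_k\left(\mu_k\cos kx-\frac{\mu_{3k}}{27}\cos3kx\right).
\]
Replace $x$ by $3^jx$, multiply by $27^{-j}$, and sum over $j\geq0$. All series converge absolutely, and we obtain
\begin{equation}\label{eq:Phi}
\Phi(x)=\sum_kf_k\left(\mu_k\cos kx+(\mu_k-\mu_{3k})\sum_{j\ge1}27^{-j}\cos(3^jkx)\right).
\end{equation}

We claim that every cosine coefficient of $\Phi$ other than that of $\cos x$ is at most $0$. By \eqref{eq:mu1} and Lemma~\ref{lm:g}, the terms of \eqref{eq:Phi} with $k\ge3$ make only nonpositive contributions. The term $k=1$ contributes to the frequency $1$, and it contributes $27^{-j}f_1(\mu_1-\mu_3)$ to the frequency $3^j$ for each $j\ge1$. To that same frequency, the term $k=3$ contributes $f_3\mu_3$ if $j=1$, and $27^{1-j}f_3(\mu_3-\mu_9)$ if $j\ge2$. As $\mu_9\ge0$, the coefficient of $\cos(3^jx)$ is in both cases at most
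\[
27^{-j}\big(f_1(\mu_1-\mu_3)-27|f_3|(\mu_3-\mu_9)\big).
\]
This is at most $0$ by \eqref{eq:mu2} and Lemma~\ref{lm:g}, which proves the claim.

We can therefore write $\Phi(x)=\beta\cos x-\sum_{k\ge3}\beta_k\cos kx$ with all $\beta_k\ge0$. What remains is the inversion of Branciard and Gisin~\cite[Lemma~1]{BG11}, for which we give a short probabilistic proof. Since $|N|\le\pi/48$, we have $\Phi(0)=1$, so $\beta=1+\sum_{k\ge3}\beta_k$. Hence
\begin{equation}\label{eq:mix}
\cos x=\frac1\beta\,\Phi(x)+\sum_{k\ge3}\frac{\beta_k}\beta\cos kx
\end{equation}
is a convex combination. Generate an odd integer $L$ as follows, independently of $J$ and $N$. Start from $L=1$. At each stage, stop with probability $1/\beta$, or multiply $L$ by $k$ with probability $\beta_k/\beta$ and continue. The process stops almost surely. Applying \eqref{eq:mix} $t$ times shows that $\cos x$ is within $(1-1/\beta)^t$ of the contribution to $\EE\Phi(Lx)$ of the runs that stop in the first $t$ stages. Letting $t\to\infty$ gives $\EE\Phi(Lx)=\cos x$. We take $K=3^JL$.
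\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cs}]
Each message takes one of $48n$ values, and Lemma~\ref{lm:K} gives $\EE\sigma=\EE g(K\theta+N)=\cos\theta$.

Under the hypothesis of (b), the angle $y$ is within $\pi/24$ of $\pi$ modulo $2\pi$. Then $g(y)=-1$ by Lemma~\ref{lm:g}, so $\sigma=-1$.

For (a), note that the integral of $g$ over any interval is at most $\pi$, because $|g|\le1$ and $g$ has mean zero over its period $2\pi$. Integrate the identity of Lemma~\ref{lm:K} over $x\in[0,t]$, with $t=2\pi/R$. We get
\[
\sin t\le\EE\min(t,\pi/K)\le t-\frac t2\Pr[K\ge R].
\]
Since $t-\sin t\le t^3/6$, it follows that $\Pr[K\ge R]\le t^2/3<14/R^2$.
\end{proof}

\section{Conclusion}

Local measurements on the $n$-partite GHZ state can be simulated exactly with bounded communication, and the optimal worst-case cost is $\Theta(n\log n)$. For equatorial measurements, and for all von Neumann measurements when $n$ is odd, that cost is $n\log_2n+O(n)$. In these cases, allowing messages of unbounded length saves at most $O(n)$ bits on average.

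We have not determined the leading constant for POVMs, nor for von Neumann measurements when $n$ is even. It lies between $1$ and $17$, and we made no attempt to optimize the upper bound. We also do not know whether a single round of messages is enough for general measurements.

A broader question is which multi-qubit states have a bounded simulation. Our proof uses the fact that each amplitude is a sum of two products, so that its vanishing is an additive condition on the players' data. The impossibility result of~\cite{gsv26} for two four-dimensional systems suggests that some structure of this kind may be necessary.

\end{document}
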